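# Positivity of ∇ on chromatic symmetric functions beyond q = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, Bergeron and Machacek proved that $\nabla F$ is $e$-positive at $q=1$ for every $h$-alternating symmetric function $F$, and in particular for every chromatic symmetric function $X_G$. We remove the specialization. For every $k\ge1$, the $e$-coefficients of $\nabla^kF$ are polynomials with nonnegative coefficients in $qt$ and $(q-1)(1-t)$. We also extend the square paths theorem to $\nabla^k\omega p_\lambda$ for all partitions $\lambda$, and deduce that the Schur coefficients of $\nabla^kX_G$ lie in $\mathbb N[t,q,1-q]$. Both results are sharp. For real $q,t>0$, the function $\nabla X_G$ is $e$-positive for all graphs exactly when $(q-1)(1-t)\ge0$, and Schur positive for all graphs exactly when $\min(q,t)\le1$.

## 1. Introduction

We use standard notation for symmetric functions, the Hall inner product and plethystic substitution. We write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=1+q+\dots+q^{n-1}$, and $\chi(P)\in\{0,1\}$ is the truth value of $P$. The operator $\nabla$ of Bergeron and Garsia [BGHT] acts on modified Macdonald polynomials by $\nabla\tilde H_\mu=q^{n(\mu')}t^{n(\mu)}\tilde H_\mu$, where $n(\mu')=\sum_i\binom{\mu_i}2$.

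Throughout, $F$ is a homogeneous symmetric function of degree $n\ge1$ with real coefficients. Put $\eta_n=(-1)^{n-1}h_n$ and $\eta_\lambda=\prod_i\eta_{\lambda_i}$. Following [ABM], we call $F$ **$h$-alternating** if it is a nonnegative combination of the $\eta_\lambda$.

If $H(z)=\sum_{n\ge1}\eta_nz^n$, then $\sum_{n\ge1}\omega p_n\,z^n=zH'(z)/(1-H(z))$. So each $\omega p_\lambda$ is an $\mathbb N$-combination of the $\eta_\mu$. By Stanley [St], the chromatic symmetric function $X_G$ of a graph is an $\mathbb N$-combination of the $\omega p_\lambda$. Hence, as observed in [ABM],
$$\{X_G\}\ \subset\ \{F:\ \omega F\text{ is }p\text{-positive}\}\ \subset\ \{F:\ F\text{ is }h\text{-alternating}\}.$$

### Previous results

The result we improve is the following. Its proof builds on work of Lenart.

**Theorem** (Aval–Bergeron–Machacek [ABM, Theorem 3.5 and Corollary 3.6]). *If $F$ is $h$-alternating, for instance if $F=X_G$, then the $e$-coefficients and Schur coefficients of $(\nabla F)|_{q=1}$ lie in $\mathbb R_{\ge0}[t]$.*

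To my knowledge, this is still the best positivity theorem for $\nabla$ on any of the three classes above. With both parameters free, positivity is known for particular inputs.

- Schur positivity, up to sign, holds for $\nabla$ applied to $e_n$ and its compositional refinements [CM1], to $p_n$ (Sergel's square paths theorem [Se]), to $s_\lambda$ [BHMPS2], to $m_\mu$ [QZ], and to Hall–Littlewood polynomials [GKQZ].
- In several of these cases, $e$-positivity holds after the substitution $q\mapsto1+q$ [D, AS, QZ].
- Carlsson and Mellit [CM2] gave a formula for $\nabla^k$ of the Cauchy kernel. It contains an infinite LLT expansion of $\nabla^kp_1^n/(1-t)^n$, conjectured by Wilson [W] for $k=1$. Kim and Oh extended these two formulas to rational slopes [KO1, KO2].

The first two kinds of positivity fail for general graphs. For two isolated vertices we have $X_G=e_1^2$ and
$$\nabla e_1^2=s_2+(q+t-qt)s_{11}=e_{11}+(q-1)(1-t)\,e_2. \tag{1}$$

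### New results

Put
$$u=qt,\qquad v=(q-1)(1-t).$$
Since $q+t=1+u+v$, every symmetric polynomial in $q,t$ is uniquely a polynomial in $u,v$.

**Theorem 1.** *The following are equivalent.*

1. *$F$ is $h$-alternating.*
2. *For every $k\ge1$, the $e$-coefficients of $\nabla^kF$ lie in $\mathbb R_{\ge0}[u,v]$.*
3. *The $e$-coefficients of $(\nabla F)|_{q=1}$ lie in $\mathbb R_{\ge0}[t]$.*

*For $F=\eta_\lambda$, $\omega p_\lambda$ or $X_G$, the coefficients in statement 2 lie in $\mathbb N[u,v]$.*

At $q=1$ we have $u=t$ and $v=0$. So the theorem of [ABM] is the case $k=1$ of the coefficient of $v^0$ in statement 2. For example, the path on three vertices gives
$$\begin{aligned}\nabla X_G={}&4e_{111}+(7u+3u^2+12v+7uv+4v^2)\,e_{21}\\&+(3u^3+7uv+10u^2v+8v^2+11uv^2+4v^3)\,e_3 .\end{aligned}$$

For graphs, Schur positivity holds in a larger range.

**Theorem 2.** *Let $k\ge1$ and let $\omega F$ be $p$-positive.*

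1. *The Schur coefficients of $\dfrac{1-t^n}{(1-t)^n}\,\nabla^kF$ lie in $\mathbb R_{\ge0}[q][[t]]$.*
2. *The Schur coefficients of $\nabla^kF$ lie in $\mathbb R_{\ge0}[t,q,1-q]$. In particular, they lie in $\mathbb R_{\ge0}[t]$ for each fixed $q\in[0,1]$.*

*The same holds with $q$ and $t$ exchanged. For $F=\omega p_\lambda$ or $X_G$, one can replace $\mathbb R_{\ge0}$ by $\mathbb N$.*

By [ABM, Proposition 4.2], Theorems 1 and 2 also apply, up to a global sign, to all the invariants $\Psi_{\zeta_A}(G)$ that [ABM] attaches to homogeneous characters.

Theorem 2 comes from an explicit formula. Fix $k\ge1$. A **letter** is a pair $(m,a)\in\mathbb N\times\mathbb Z_{>0}$, and its **height** is $\rho(m,a)=m+2^{-a}$. Distinct letters have distinct heights. For a word $w=w_1\cdots w_n$ with $w_i=(m_i,a_i)$, define
$$\begin{aligned}
\operatorname{wt}(w)&=\prod_i t^{m_i}x_{a_i},\\
\operatorname{base}(w)&=\sum_{i<j}\max\bigl(k-1-\lfloor|\rho(w_i)-\rho(w_j)|\rfloor,\ 0\bigr),\\
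\operatorname{dinv}(w)&=\operatorname{base}(w)+\#\{i<j:\ 0<\rho(w_i)-\rho(w_j)<k\}.
\end{aligned}$$
Call $w$ a **path** if $\rho(w_{i+1})<\rho(w_i)+k$ for all $i$. Equivalently, $m_{i+1}\le m_i+k$, and $a_i<a_{i+1}$ in case of equality. For a path $w$, put $g_i=\lfloor(m_i-\min_jm_j)/k\rfloor$ and
$$\phi(w)=\sum_{g_1\le s\le g_n}q^{\#\{i:\ g_i<s\}}\in\mathbb N[q].$$
The sum is over integers $s$, and it is zero if $g_1>g_n$.

**Theorem 3.** *For every $k\ge1$ and every partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$,*
$$\frac{\nabla^k\omega p_\lambda}{\prod_i(1-t^{\lambda_i})}=\sum_{w=w^{(1)}\cdots w^{(\ell)}}\phi(w^{(1)})\cdots\phi(w^{(\ell)})\;q^{\operatorname{dinv}(w)}\operatorname{wt}(w), \tag{2}$$
*where $w^{(i)}$ runs over paths of length $\lambda_i$. The terms with a given sequence $(m_1,\dots,m_n)$ add up to an element of $\mathbb N[q]$ times an LLT polynomial.*

The case $\lambda=(n)$, $k=1$ is equivalent to the square paths theorem, and $\lambda=(1^n)$ is the case of Wilson and Carlsson–Mellit.

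Finally, we determine the exact ranges of positivity. Here "positive" means that all coefficients are nonnegative.

**Theorem 4.** *Specialize $q,t$ to positive real numbers. Each property in the table holds for every $F$ in the given class if and only if the stated inequality holds.*

| Class of $F$ | $\nabla F$ is $e$-positive | $\nabla F$ is Schur positive |
|---|---|---|
| $h$-alternating | $(q-1)(1-t)\ge0$ | $(q-1)(1-t)\ge0$ |
| $\omega F$ is $p$-positive | $(q-1)(1-t)\ge0$ | $\min(q,t)\le1$ |
| $F=X_G$ | $(q-1)(1-t)\ge0$ | $\min(q,t)\le1$ |

*The last column is also the exact range for monomial positivity.*

## 2. Proof of Theorem 1

We use Neguț's formula for $\nabla^ke_n\nabla^{-k}$. It is known to give explicit $e$-expansions with coefficients in $\mathbb Z[q,t]$ [GN, BBD]. The new point is that all its ingredients are positive in $u$ and $v$.

### 2.1. The operators $D_a$

Let $E(z)=\sum_{n\ge0}e_nz^n$, and set $e_n=0$ for $n<0$. Let $\tau_z$ be the algebra homomorphism
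$$\tau_z:\ p_i\longmapsto p_i+(1-q^i)(1-t^i)(-1/z)^i .$$
For $a\in\mathbb Z$, define an operator of degree $a$ by
$$D_af=[z^a]\,E(z)\,\tau_zf=\sum_{j\ge0}e_{a+j}\,[z^{-j}]\tau_zf. \tag{3}$$
These are the operators of [BGHT], with the signs of [BHMPS1, §3.3]. We quote two facts about them.

**Fact A** ([BGHT]; see also [BHMPS1, §3.3]). We have $D_0\tilde H_\mu=(1+vB_\mu)\tilde H_\mu$, where $B_\mu=\sum_i t^{i-1}[\mu_i]$.

**Fact B** (Neguț [N, Proposition 6.7]). Fix $k\ge1$ and let $\beta_i=\chi(i\equiv1\bmod k)$. Regard $e_n$ as a multiplication operator. Then
$$\nabla^ke_n\nabla^{-k}=\sum_{r}u^{r_1+\dots+r_{kn}}\,D_{\beta_1+r_1-r_0}\,D_{\beta_2+r_2-r_1}\cdots D_{\beta_{kn}+r_{kn}-r_{kn-1}}, \tag{4}$$
where $r=(r_0,\dots,r_{kn})\in\mathbb N^{kn+1}$ and $r_0=r_{kn}=0$.

In the notation of [BHMPS1, §§3.3–3.6], the left side of (4) is $e_n[-MX^{k,1}]$ and the right side is the Neguț element $D_{\beta_1,\dots,\beta_{kn}}$. See [BBD, §1.2] for this expansion of a Neguț element in products of the $D_a$.

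Only finitely many terms of (4) act nontrivially on a given $f$, because the factors after the $i$th have total degree at most $n-r_i$. The case $k=n=1$ reads $\nabla e_1\nabla^{-1}=D_1$.

### 2.2. An invariant cone

Let $\mathcal C=\mathbb N[u,v,e_1,e_2,\dots]$.

**Lemma 5.** *Every $D_a$ maps $\mathcal C$ into $\mathcal C$.*

*Proof.* From $E(y)=\exp\sum_i(-1)^{i-1}p_iy^i/i$ we get $\tau_zE(y)=E(y)\,\zeta(y/z)$, where
$$\zeta(x)=\sum_{j\ge0}\zeta_jx^j=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}.$$
Since $(1-qx)(1-tx)=(1-x)(1-ux)-vx$, we have
$$\zeta(x)=\sum_{i\ge0}\left(\frac{vx}{(1-x)(1-ux)}\right)^{i}.$$
Thus every $\zeta_j$ lies in $\mathbb N[u,v]$, and $\zeta_0=1$, $\zeta_1=v$. It follows that
$$\tau_ze_n=\sum_j\zeta_jz^{-j}e_{n-j}\in\mathcal C[z^{-1}].$$
As $\tau_z$ is an algebra homomorphism, it maps $\mathcal C$ into $\mathcal C[z^{-1}]$. Now apply (3). ∎

The next lemma is a case of Neguț's formulas for ribbon Schur functions [N, §6]. We derive it from (4).

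**Lemma 6.** *The operator $\nabla^k\eta_n\nabla^{-k}$ is the sum of those terms of (4) in which $r_k,r_{2k},\dots,r_{(n-1)k}$ are all positive.*

*Proof.* Let $\mathcal H_n$ be this sum, and let $\mathcal E_n=\nabla^ke_n\nabla^{-k}$. Group the terms of (4) by the least $j\ge1$ with $r_{jk}=0$. Since $\beta$ has period $k$, this gives $\mathcal E_n=\sum_{j=1}^n\mathcal H_j\mathcal E_{n-j}$.

These equations determine the $\mathcal H_n$ recursively, because $\mathcal E_0$ is the identity. The operators $\nabla^k\eta_j\nabla^{-k}$ satisfy the same equations, because $e_n=\sum_{j=1}^n\eta_je_{n-j}$. ∎

*Proof of Theorem 1.* By Lemmas 5 and 6, each $\nabla^k\eta_n\nabla^{-k}$ preserves $\mathcal C$. Since $\nabla1=1$,
$$\nabla^k\eta_\lambda=(\nabla^k\eta_{\lambda_1}\nabla^{-k})\cdots(\nabla^k\eta_{\lambda_\ell}\nabla^{-k})\,1\in\mathcal C. \tag{5}$$
This proves 1 ⇒ 2 and the last assertion. Setting $k=q=1$ gives 2 ⇒ 3.

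For 3 ⇒ 1, take $k=q=1$, so that $D_a$ is multiplication by $e_a$. For $\mu\vdash n$, Lemma 6 and (5) give
$$(\nabla\eta_\mu)|_{q=1}=\sum_rt^{r_1+\dots+r_n}e_{c_1}\cdots e_{c_n},\qquad c_i=1+r_i-r_{i-1}.$$
Here $r\in\mathbb N^{n+1}$ vanishes exactly at the indices $0,\mu_1,\mu_1+\mu_2,\dots,n$, and we may assume that all $c_i\ge0$. Summing the identity $\binom{r_i+1}2=\binom{r_{i-1}+c_i}2$ over $i$ yields
$$\sum_ir_i=\sum_i\binom{c_i}2+\sum_ic_ir_{i-1}.$$

So a term has the form $t^{n(\lambda')}e_\lambda$ exactly when $c_i=0$ for all $i$ with $r_{i-1}>0$. There is one such term, and its nonzero $c_i$ are the parts of $\mu$. Hence the coefficient of $t^{n(\lambda')}e_\lambda$ in $(\nabla F)|_{q=1}$ equals the coefficient of $\eta_\lambda$ in $F$. ∎

The $\eta_\lambda$ form a basis. So (5) also shows that, for every $F$, the coefficients of $\nabla^kF$ are symmetric polynomials in $q$ and $t$.

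## 3. Proofs of Theorems 2 and 3

The Carlsson–Mellit formula expresses $\nabla^k\omega p_\lambda$ through the power sum coefficients of chromatic quasisymmetric functions. Those coefficients are known to be positive [At, SW]. To get Schur positivity, we need a formula for them whose extra weights do not depend on the labels $a_i$. Lemma 7 provides it.

### 3.1. Unit interval graphs

Let $\rho_1\le\dots\le\rho_n$ be real numbers. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ in which distinct $i,j$ are adjacent when $|\rho_i-\rho_j|<k$. Its chromatic quasisymmetric function is
$$\mathcal X_\Gamma[Y]=\sum_{\kappa}q^{\#\{\text{edges }ij\,:\ i>j,\ \kappa(i)<\kappa(j)\}}\prod_iy_{\kappa(i)},$$
where $\kappa$ runs over the proper colorings of $\Gamma$ by positive integers.

**Fact C** (Shareshian–Wachs [SW, §4 and §7]). The function $\mathcal X_\Gamma$ is symmetric. If $d_j$ is the number of neighbors of $j$ smaller than $j$, then
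$$\langle\omega\mathcal X_\Gamma,p_n\rangle=[n]\,N,\qquad\text{where } N=\prod_{j=2}^n[d_j].$$

By symmetry, reversing the order of the colors does not change $\mathcal X_\Gamma$. So the ascent and descent conventions in its definition agree.

For a listing $\sigma=\sigma_1\sigma_2\cdots$ of a set of vertices, let $\operatorname{inv}(\sigma)$ be the number of edges within that set whose larger endpoint is listed first. Call $\sigma$ **admissible** if $\rho_{\sigma_{i+1}}<\rho_{\sigma_i}+k$ for all $i$.

The insertion argument below follows the "schedule" method of Hicks, as used by Sergel [Se].

**Lemma 7.** *Fix $\theta\in\mathbb R$ and put $g(i)=\lfloor(\rho_i-\theta)/k\rfloor$. Then*
$$\langle\omega\mathcal X_\Gamma,p_n\rangle=\sum_{\sigma}q^{\operatorname{inv}(\sigma)}\sum_{g(\sigma_1)\le s\le g(\sigma_n)}q^{\#\{i:\ g(i)<s\}},$$
*where $\sigma$ runs over the admissible listings of $\{1,\dots,n\}$.*

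*Proof.* Fix an integer $s$. Put $L=\#\{i:g(i)<s\}$ and
$$K=\{i:g(i)=s\}=\{L+1,\dots,L+r\}.$$
Call a listing *good* if it is admissible, its first entry has $g\le s$, and its last entry has $g\ge s$. Let $W(I)$ be the sum of $q^{\operatorname{inv}}$ over the good listings of $I$. We claim that
$$W(\{1,\dots,n\})=[r]\,N. \tag{6}$$
The polynomials $q^L[r]$ for the various $s$ add up to $[n]$. So (6) and Fact C prove the lemma.

Along an admissible listing, $g$ increases by at most one at each step. Hence both sides of (6) vanish if $r=0$. Suppose $r\ge1$. The set $K$ is a clique and all its listings are good, so $W(K)=[r]!$. We add the other vertices one at a time.

*Adding larger vertices.* Let $I=\{L+1,\dots,j\}$ with $j>L+r$. In a good listing of $I$, the vertex $j$ is not first, since $g(j)>s$. Its predecessor $i$ satisfies $\rho_i\le\rho_j<\rho_i+k$, so $i$ is a neighbor of $j$. Deleting $j$ leaves a good listing, because $\rho_j$ is maximal in $I$ and $g(i)\ge s$.

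Conversely, inserting $j$ immediately after any neighbor in a good listing of $I\setminus\{j\}$ gives a good listing. All $d_j$ smaller neighbors of $j$ have $g\ge g(j)-1\ge s$, so they all lie in $I$. The possible insertions create $0,1,\dots,d_j-1$ inversions. Therefore
$$W(I)=[d_j]\,W(I\setminus\{j\}).$$

*Adding smaller vertices.* Let $I=\{j,\dots,n\}$ with $j\le L$, and let $d'_j$ be the number of neighbors of $j$ larger than $j$. In a good listing of $I$, the vertex $j$ is not last. Its successor $i$ is a neighbor of $j$ and satisfies $g(i)\le g(j)+1\le s$. Since $\rho_j$ is minimal in $I$, deleting $j$ leaves a good listing.

Conversely, $j$ may be inserted immediately before any of its $d'_j$ larger neighbors. These insertions create $0,1,\dots,d'_j-1$ inversions. Therefore
$$W(I)=[d'_j]\,W(I\setminus\{j\}).$$

Together these steps give
$$W(\{1,\dots,n\})=[r]\cdot[r-1]!\prod_{j>L+r}[d_j]\prod_{j\le L}[d'_j]. \tag{7}$$

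Now consider the two vertex orders $1,\dots,n$ and $L+1,\dots,n,L,\dots,1$. In each, the earlier neighbors of every vertex form a clique. Computing the chromatic polynomial of $\Gamma$ in both orders gives
$$\prod_{j=1}^n(x-d_j)=\prod_{i=0}^{r-1}(x-i)\prod_{j>L+r}(x-d_j)\prod_{j\le L}(x-d'_j).$$
So the two multisets of roots agree. After removing one root $0$ from each (note that $d_1=0$), we see that the right side of (7) is $[r]N$. This proves (6). ∎

### 3.2. Proof of formula (2)

Let $S$ be a multiset of $n$ letters. Number its elements in weakly increasing order of height, and let $\Gamma_S$ be the graph of §3.1 for these heights. Let $\operatorname{aut}_q(S)=\prod_i[\nu_i]!$, where the $\nu_i$ are the multiplicities in $S$. The quantities $\operatorname{wt}$ and $\operatorname{base}$ do not depend on the order of the letters, so they are defined for $S$.

**Fact D** (Carlsson–Mellit [CM2, Theorem A and §4.1]). With $\nabla$ acting on $X$,
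$$\nabla^ke_n\!\left[\frac{XY}{(1-q)(1-t)}\right]=\sum_{|S|=n}\frac{q^{\operatorname{base}(S)}\operatorname{wt}(S)}{\operatorname{aut}_q(S)}\;(\omega\mathcal X_{\Gamma_S})\!\left[\frac Y{1-q}\right].$$

To match their notation, note that a sorted pair $(\mathbf m,\mathbf a)$ in [CM2] is a multiset of letters listed in weakly decreasing order of height. For $i<j$ in that list,
$$m_j-m_i-1+k+\chi(a_i>a_j)=k-1-\lfloor\rho(m_i,a_i)-\rho(m_j,a_j)\rfloor .$$
Their attacking pairs are those for which this number is nonnegative, so they are the edges of $\Gamma_S$. Their statistic $\operatorname{dinv}_k(\mathbf m,\mathbf a)$ is the sum of the positive parts of these numbers, so it is $\operatorname{base}(S)$.

In Fact D, replace $Y$ by $(1-q)Y$ and take the inner product with $p_\lambda[Y]$. The dual Cauchy identity gives
$$\frac{\nabla^k\omega p_\lambda}{\prod_i(1-t^{\lambda_i})}=\sum_{|S|=n}\frac{q^{\operatorname{base}(S)}\operatorname{wt}(S)}{\operatorname{aut}_q(S)}\,\langle\omega\mathcal X_{\Gamma_S},p_\lambda\rangle. \tag{8}$$

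Fix $S$ and write $\Gamma=\Gamma_S$. Splitting the colors into $\ell$ consecutive ranges gives
$$\mathcal X_\Gamma[Y_1+\dots+Y_\ell]=\sum_{(V_1,\dots,V_\ell)}q^{\operatorname{cr}(V_1,\dots,V_\ell)}\prod_i\mathcal X_{\Gamma|V_i}[Y_i].$$
Here $(V_1,\dots,V_\ell)$ runs over ordered decompositions of the vertex set. The statistic $\operatorname{cr}$ counts the edges whose larger endpoint lies in an earlier block than the smaller endpoint. Multiplication is adjoint to this coproduct, so
$$\langle\omega\mathcal X_\Gamma,p_\lambda\rangle=\sum_{|V_i|=\lambda_i}q^{\operatorname{cr}(V_1,\dots,V_\ell)}\prod_i\langle\omega\mathcal X_{\Gamma|V_i},p_{\lambda_i}\rangle .$$

Apply Lemma 7 to each $\Gamma|V_i$, taking $\theta$ to be the least first coordinate of a letter in $V_i$. Since $\theta$ and $k$ are integers,
$$\lfloor(\rho(m,a)-\theta)/k\rfloor=\lfloor(m-\theta)/k\rfloor .$$
So the inner sum in Lemma 7 is the weight $\phi$ of the corresponding path. Concatenating the listings of the blocks, we obtain
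$$\langle\omega\mathcal X_\Gamma,p_\lambda\rangle=\sum_\sigma q^{\operatorname{inv}(\sigma)}\prod_i\phi(w^{(i)}). \tag{9}$$
The sum is over the listings $\sigma$ of all vertices whose word of letters has the form $w=w^{(1)}\cdots w^{(\ell)}$, with $w^{(i)}$ a path of length $\lambda_i$.

The listings that give the same word $w$ differ by permuting the copies of each letter, and such copies are pairwise adjacent in $\Gamma$. Hence the sum of $q^{\operatorname{inv}(\sigma)}$ over these listings is
$$\operatorname{aut}_q(S)\;q^{\#\{i<j:\ 0<\rho(w_i)-\rho(w_j)<k\}}.$$
When (9) is substituted into (8), the factor $\operatorname{aut}_q(S)$ cancels. This proves (2).

### 3.3. The LLT expansion

We recall LLT polynomials for tuples of columns, in the convention of [BHMPS1, §4]. Each box has an integer content, which decreases by one with each step up its column. A box in the $h$th column has *adjusted content* $\tilde c$ equal to its content plus $h\epsilon$, where $\epsilon>0$ is small.

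The LLT polynomial is $\sum_Tq^{\operatorname{inv}(T)}x^T$, summed over the fillings $T$ by positive integers that strictly increase up each column. Here $\operatorname{inv}(T)$ counts the pairs of boxes $(b,b')$ with $0<\tilde c(b')-\tilde c(b)<1$ and $T(b)>T(b')$.

**Fact E** ([GH]; see also [HHLRU, §5]). LLT polynomials are symmetric, and their Schur coefficients lie in $\mathbb N[q]$.

Fix a sequence $\mathbf m=(m_1,\dots,m_n)$ occurring in (2). The product of the weights $\phi$ depends only on $\mathbf m$. Put
$$\gamma_i=\frac1k\Bigl(m_i+\frac i{n+1}\Bigr).$$

Suppose $\gamma_i<\gamma_j$, and put $\delta_{ij}=k-(m_j-m_i)-\chi(i<j)$. Then the pair of positions $\{i,j\}$ contributes
$$\max\bigl(\delta_{ij}+\chi(a_i<a_j),\,0\bigr)$$
to $\operatorname{dinv}(w)$. If $m_i<m_j$, this follows from $\lfloor\rho(w_j)-\rho(w_i)\rfloor=m_j-m_i-\chi(a_i<a_j)$. If $m_i=m_j$, then $i<j$ and the contribution is $k-1+\chi(a_i<a_j)$, as claimed.

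Moreover, $\delta_{ij}\ge0$ exactly when $\gamma_j-\gamma_i<1$. Hence
$$\operatorname{dinv}(w)=d(\mathbf m)+\#\{(i,j):\ 0<\gamma_j-\gamma_i<1,\ a_i<a_j\}, \tag{10}$$
where $d(\mathbf m)\in\mathbb N$ depends only on $\mathbf m$.

Cut each of the $\ell$ blocks of positions into maximal runs along which $m_{i+1}=m_i+k$. The only condition on the labels $a_i$ is that they strictly increase along each run. Turn each run into a column, read from bottom to top, and give position $i$ the content $-\lfloor m_i/k\rfloor$. Order the columns by decreasing lexicographic value of the pair ($m_i\bmod k$, first position of the run).

For positions in different columns, this is the decreasing order of the fractional parts of the $\gamma_i$. Also, the content of position $i$ is $-\lfloor\gamma_i\rfloor$. Thus $0<\tilde c(i)-\tilde c(j)<1$ if and only if $0<\gamma_j-\gamma_i<1$. For positions in the same column, neither condition holds.

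By (10), the sum of $q^{\operatorname{dinv}(w)}x_{a_1}\cdots x_{a_n}$ over the allowed labels is $q^{d(\mathbf m)}$ times the LLT polynomial of this tuple of columns. This completes the proof of Theorem 3. ∎

### 3.4. Proof of Theorem 2

By linearity, it suffices to treat $F=\omega p_\lambda$ with $\mathbb N$ in place of $\mathbb R_{\ge0}$. As noted after the proof of Theorem 1, we may exchange $q$ and $t$ freely.

Adding $1$ to every $m_i$ preserves paths, $\phi$ and $\operatorname{dinv}$, and it multiplies $\operatorname{wt}$ by $t^n$. So multiplying (2) by $1-t^n$ leaves exactly the terms with $\min_im_i=0$. By Theorem 3 and Fact E, their sum has Schur coefficients in $\mathbb N[q][[t]]$. Multiplying by $\prod_i(1-t^{\lambda_i})/(1-t)^n\in\mathbb N[[t]]$ proves statement 1.

For statement 2, write a Schur coefficient of $\nabla^k\omega p_\lambda$ as $\sum_jq^jP_j(t)$ with $P_j\in\mathbb Z[t]$. By statement 1, the Taylor series of $P_j(t)(1-t^n)/(1-t)^n$ has nonnegative coefficients, and it converges for $|t|<1$. So each nonzero $P_j$ is strictly positive on $(0,1)$. We can therefore write $P_j=t^a(1-t)^bQ$, where $Q\in\mathbb Z[t]$ is strictly positive on $[0,1]$.

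Write $Q(t)=\hat Q(t,1-t)$, where $\hat Q(x,y)$ is a homogeneous form with integer coefficients. This form is strictly positive on the segment $x,y\ge0$, $x+y=1$. By Pólya's theorem on positive forms, $(x+y)^R\hat Q(x,y)$ has nonnegative coefficients for large $R$. Hence $P_j\in\mathbb N[t,1-t]$. Exchanging $q$ and $t$ gives statement 2. ∎

## 4. Proof of Theorem 4

Recall that $e$-positivity implies Schur positivity, which implies monomial positivity. So all the inequalities in the table are sufficient, by Theorems 1 and 2. We prove that they are necessary.

**The $e$-positivity column.** The function $e_1^2$ belongs to all three classes. By (1), $e$-positivity of $\nabla e_1^2$ forces $v\ge0$.

**The first entry of the last column.** Take $F=\eta_2^2=h_2^2$. Lemma 6 gives $\nabla\eta_2=ue_2$ and
$$\nabla h_2^2=\sum_{r\ge1}u^{r+1}D_{1+r}D_{1-r}\,e_2 .$$
Work modulo the ideal generated by $e_3,e_4,\dots$. By (3), only $r=1$ contributes, and $D_2f\equiv e_2f$. Since $D_0e_2=ve_1^2+(1+\zeta_2)e_2$, we get
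$$\nabla h_2^2\equiv u^2v\,e_{211}+u^2(1+\zeta_2)\,e_{22}.$$
The monomial $x_1^3x_2$ occurs once in $e_{211}$, and it does not occur in $e_{22}$ or in the ideal. So its coefficient in $\nabla h_2^2$ is $u^2v$. Since $u>0$, monomial positivity forces $v\ge0$.

**The remaining two entries.** The edgeless graph on $n$ vertices has $X_G=e_1^n$. So the following proposition finishes the proof.

**Proposition 8.** *Let $q,t>1$ be real. Then $\nabla e_1^n$ has a negative monomial coefficient for infinitely many $n$.*

*Proof.* We show that positivity would bound the growth of certain coefficients, and then exhibit a linear combination of them that grows too fast.

*Step 1: a recurrence.* Let $Tf=f[X+1]$. The map $T$ commutes with $\tau_z$, and $TE(z)=(1+z)E(z)$. So (3) gives $TD_1=(D_0+D_1)T$. Since $\nabla e_1^n=D_1^n1$, we have
$$(\nabla e_1^n)[X+1]=(D_0+D_1)^n\,1 .$$
Let $f_{n,j}$ be the component of degree $j$ of this function. Each nonzero monomial coefficient of $f_{n,j}$ is a monomial coefficient of $\nabla e_1^n$. For $j\ge1$ we have $f_{0,j}=0$ and $f_{n+1,j}=D_0f_{n,j}+D_1f_{n,j-1}$. So the series $R_j(y)=\sum_nf_{n,j}y^n$ satisfy
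$$R_0=\frac1{1-y},\qquad (1-yD_0)R_j=yD_1R_{j-1}\quad(j\ge1). \tag{11}$$

*Step 2: a growth bound.* In degree $i$, the matrix of $D_0$ in the monomial basis has entries that are polynomials in $q,t$. By Fact A,
$$\det(1-yD_0)=\prod_{\mu\vdash i}\bigl(1-y(1+vB_\mu)\bigr).$$
This is a polynomial identity, so it holds at our values of $q$ and $t$. There $v<0$ and $B_\mu\ge0$, so the determinant does not vanish for $0\le y<1$. By (11), every monomial coefficient of $R_j$ is a rational function of $y$ with no pole in $[0,1)$.

Suppose that $\nabla e_1^n$ is monomial positive for all large $n$. Then the Taylor coefficients of these rational functions are eventually nonnegative. By Pringsheim's theorem, such a series with finite radius of convergence $y_0$ is singular at $y=y_0$. Hence every $R_j(y)$ converges for $|y|<1$.

*Step 3: a contradiction.* Let $\psi$ be the algebra homomorphism $p_i\mapsto t^i-1$. Then
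$$\psi E(z)=\frac{1+tz}{1+z}=t+\frac{1-t}{1+z}.$$
For $f$ homogeneous of degree $j$, write $\psi(\tau_zf)=P(1/z)$, where $P$ is a polynomial. Clearly $P(0)=\psi(f)$. Also $P(-1)=q^j\psi(f)$, because
$$t^i-1+(1-q^i)(1-t^i)=q^i(t^i-1).$$
Taking the coefficients of $z^0$ and $z^1$ in $\psi E(z)\cdot P(1/z)$ gives
$$\begin{aligned}\psi(D_0f)&=tP(0)+(1-t)P(-1)=\xi_j\,\psi(f),\qquad \xi_j=t-(t-1)q^j,\\ \psi(D_1f)&=(t-1)P(-1)=(t-1)q^j\,\psi(f).\end{aligned}$$
Applying $\psi$ to (11), we find
$$\psi(R_j)=\frac{(t-1)^j\,q^{\binom j2}\,y^j}{\prod_{i=0}^j(1-\xi_iy)}.$$

Since $q,t>1$, we have $\xi_j<-1$ for large $j$. Then $\psi(R_j)$ has a pole at $1/\xi_j$, inside the unit disc. But $\psi(R_j)$ is a finite linear combination of the monomial coefficients of $R_j$, and these converge in the unit disc by Step 2. This is a contradiction. ∎
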